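# Exact lifetime exponent of a jam in the Bus Route Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of a jam in the Bus Route Model of O'Loan, Evans and Cates. In this one-dimensional exclusion process, passengers arrive at rate $\lambda$ and reduce the hopping rate of a bus from $1$ to $\beta$. Earlier estimates of the lifetime rest on two-particle or mean-field approximations. We treat the full many-particle dynamics and prove that, at densities below $1-\beta$, the leading bus keeps its macroscopic gap for a time $\exp[(B+o(1))/\lambda]$, where $B=2m+\ln(1-m)$ and $m=\min(\beta,1-\beta)$. The result holds on a ring of $L$ sites when $\lambda\to0$, $\lambda L\to\infty$ and $\ln L\le\lambda^{-\kappa}$ with $\kappa<1/4$. This includes $\lambda=L^{-\gamma}$ for every $0<\gamma<1$. We also find the exact exponent of the time needed to open a given headway anywhere inside the jam. The constant $B$ lies strictly between the two-particle estimate and the mean-field value, and the latter is too large by an unbounded factor as $\beta\to0$.

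## I. Introduction and Model

A driven system in one dimension may look ordered because it has undergone a phase transition, or because its inhomogeneous states are very long lived. The lifetime of such a state is therefore a basic quantity. For zero-range processes, whose steady states factorise, the time a condensate spends at one site is well understood [1,2]. When the hopping rates carry memory the steady state is generally unknown, and the analysis has relied largely on approximations and simulation [3,4].

The Bus Route Model (BRM) of O'Loan, Evans and Cates [5,6] is a standard example with memory. A bus that falls behind meets more passengers and so falls further behind, while its followers gather into a jam. Those authors argued that a strict jamming transition, at density $\rho_c=1-\beta$, occurs only as the passenger arrival rate $\lambda$ tends to zero, and that at small $\lambda$ it becomes a crossover exponentially sharp in $1/\lambda$. Their explanation is the long lifetime of a jam. A Langevin approximation for the two leading buses gave
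$$\tau\sim\exp[\beta(1-\beta)/\lambda],$$
and hence $\tau\sim\exp(aL^\gamma)$ when $\lambda\sim L^{-\gamma}$ with $\gamma<1$. They supported this picture by simulation and by a mean-field model of zero-range type.

Later work has developed the zero-range description [7], studied parallel updating [8], and found a modified model, with additional neighbour interactions, whose steady state is solvable [9]. The BRM is also a ring of queues in which service slows with the time a customer has waited, a mechanism studied for single stations in [10,11]. We know of no earlier determination of the lifetime exponent in the BRM itself.

Two things stand in the way. The dynamics is not monotone, since delaying one bus can speed up the next. Moreover, a jam may break at any of its buses, and the buses in front might help by accelerating together. A calculation for two buses cannot exclude such a cooperative route.

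We now define the model. There are $M$ buses on a ring of $L$ sites, with at most one bus per site, and we write $N=L-M$. Fix $0<\beta<1$. The dynamics is as follows.

1. An empty site acquires passengers at rate $\lambda$.
2. A bus hops to the next site at rate $1$ if that site is empty, and at rate $\beta$ if it holds passengers. The passengers are then removed.
3. A bus cannot hop onto another bus.

We work in continuous time. The random sequential update of [5] is the same chain with its updates counted by a Poisson clock of rate $L$, which does not affect our results.

Initially the buses form a compact jam, with bus $n$ at site $-n$ for $0\le n<M$, and all other sites hold passengers. We call bus $0$ the *leader* and the others *followers*. The *gap* of a bus is the number of sites between it and the bus ahead. Its *headway* at a site is the time between the departure of the bus ahead and its own arrival.

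The purpose of this paper is to obtain the lifetime exponent of this jam without approximation. In Section II we state the result and prove an upper bound on the lifetime using two buses. In Section III we prove the matching lower bound for the whole jam, deferring one estimate to the Appendix. Section IV compares the result with the earlier approximations, and Section V discusses its scope.

## II. Results and Heuristic Arguments

Throughout, $M\ge2$ and we take the limit
$$\lambda\to0,\qquad \lambda L\to\infty,\qquad \ln L\le\lambda^{-\kappa},\qquad M/L\to\rho, \tag{1}$$
with a fixed $0<\kappa<1/4$. For $u\ge0$ let $\vartheta(u)$ be the smaller root of
$$\vartheta(1-\vartheta)=\beta(1-\beta)e^{-u}. \tag{2}$$
It decreases from $\vartheta(0)=m=\min(\beta,1-\beta)$ to zero. Changing the integration variable from $u$ to $\vartheta$ gives
$$V(y)\equiv\int_0^y\vartheta(u)\,du=B-2\vartheta(y)-\ln[1-\vartheta(y)],\qquad B\equiv V(\infty)=2m+\ln(1-m). \tag{3}$$

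Let $\tau_g$ be the first time at which the leader's gap is at most $gL$. In particular, $\tau_0$ is the time at which the leader catches the last bus. Let $\sigma_y$ be the first time at which any follower records a headway of at least $y/\lambda$.

**Theorem.** *Take the limit (1). If $\rho<\rho_c=1-\beta$, then for every fixed $0\le g<1-\rho/\rho_c$ and $y>0$,*
$$\lambda\ln\tau_g\to B, \tag{4}$$
$$\lambda\ln\sigma_y\to V(y) \tag{5}$$
*in probability. If $\rho_c<\rho<1$, there is a constant $C$ such that $\tau_0\le CL$ with probability tending to one.*

For $\lambda=L^{-\gamma}$, equation (4) reads $\tau_g=\exp[(B+o(1))L^\gamma]$. The exponent does not depend on $\rho$ or $g$.

The result has a simple heuristic reading. As observed in [5], a jam moving at speed $\beta$ has density $\rho_c$, and so leaves a fraction $1-\rho/\rho_c$ of the ring in front of its leader. The leader hops at rate $\beta$, and the headway of bus 1 performs a random walk with a weakening drift towards zero. Raising this headway from $u/\lambda$ to $(u+du)/\lambda$ costs a factor $\exp[-\vartheta(u)\,du/\lambda]$ in probability. Integrating a local exponent in this way is familiar from ruin theory [12].

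Sharing the delay among several buses should not be cheaper, because each then has a smaller headway and meets fewer passengers. In a long jam, however, the total of the headways is typically much larger than $1/\lambda$, and the delay must be separated from this background. That is the task of Section III.

Below, $c$ and $C$ are positive constants which may depend on fixed parameters but not on $\lambda$, $L$ or $M$. We write $z^+=\max(z,0)$ and denote expectations by $\langle\cdot\rangle$.

### A. Hop Times

We index the $i$th hop of bus $n$ by $x=(i,n)$, calling $i$ its column and $n$ its row. Let $T(x)$ be the time at which it occurs, with $T(0,n)=0$. Hop $(i,n)$ enters the site vacated by hop $(i,n-1)$. To include the leader, put $T(i,-1)=T(i-N,M-1)$ for $i>N$, and $T(i,-1)=-\infty$ for $i\le N$. Then
$$\begin{aligned}T(i,n)&=\max\{T(i-1,n),T(i,n-1)\}+S(i,n),\\ W(i,n)&=[T(i-1,n)-T(i,n-1)]^+.\end{aligned} \tag{6}$$
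Here $W$ is the time for which the target site has been free when the hop becomes possible, and $S$ is the further time that the hop takes. The headway is $H=W+S=T(i,n)-T(i,n-1)$.

Attach to the hops independent exponential variables $\omega(x)$ of rate $1$ and $\pi(x)$ of rate $\lambda$. For a follower, let passengers arrive a time $\pi(x)$ after the target site is vacated, and let the hop occur when its integrated rate reaches $\omega(x)$. This gives $S(x)=s_x(W(x))$, where
$$s_x(z)=\omega(x)+(\beta^{-1}-1)\left[\omega(x)-(\pi(x)-z)^+\right]^+. \tag{7}$$
The function $s_x$ is nondecreasing and lies between $\omega(x)$ and $\omega(x)/\beta$.

For the leader we average over the passengers. Given $W$, the probability that the target site is free of passengers, conditional on the hop not yet having occurred, is at most $e^{-\lambda W}$. The hazard rate of $S$ therefore lies between $\beta$ and $\beta_W=\beta+(1-\beta)e^{-\lambda W}$. Letting the hop occur when the integrated hazard reaches $\omega(i,0)$ leaves the law of $T$ unchanged, and gives
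$$\omega(i,0)/\beta_W\le S(i,0)\le\omega(i,0)/\beta. \tag{8}$$
We call hop $(i,0)$ *blocked* if $T(i-1,0)<T(i,-1)$. Then $\tau_0=T(i-1,0)$ for the first blocked hop.

Conditional on $\pi(x)>z$, the generating function of $s_x(z)$ is $[1+\lambda\beta/(\beta-\theta)]/(1+\lambda-\theta)$. Conditional on $\pi(x)\le z$, it is $\beta/(\beta-\theta)$. Hence, for $0<\theta\le(1-\delta)\beta$,
$$\langle e^{\theta s_x(z)}\rangle\le(1+\lambda/\delta)\,\chi(\theta,\lambda z),\qquad \chi(\theta,u)=\frac{e^{-u}}{1-\theta}+\frac{(1-e^{-u})\beta}{\beta-\theta}. \tag{9}$$
The root (2) enters through the identity
$$\frac{\beta}{\beta+\theta}\,\chi(\theta,u)-1=\frac{\theta\,[\theta(1-\theta)-\beta(1-\beta)e^{-u}]}{(1-\theta)(\beta^2-\theta^2)}. \tag{10}$$
This expression is negative for $0<\theta<\vartheta(u)$, and for $u>0$ it vanishes at $\theta=\vartheta(u)<\beta$.

### B. Two-Particle Problem

Put $A_i=\omega(i,0)/\beta$, and define a Markov chain by
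$$Y_1=0,\qquad Y_{i+1}=[Y_i+s_{(i,1)}(Y_i)-A_{i+1}]^+. \tag{11}$$
By (6)–(8), $W(i,1)\ge Y_i$ as long as none of the leader's first $i$ hops is blocked. Let $\iota_h$ be the first $i$ with $Y_i\ge h$. We show that, if $\lambda h$ is bounded away from zero and $\ln h=o(1/\lambda)$, then
$$\langle\iota_h\rangle\le\exp\{[V(\lambda h)+o(1)]/\lambda\}. \tag{12}$$

Fix a small $\delta>0$ and set $z_k=(1+\delta)^k\delta/\lambda$. We make repeated attempts to climb through these levels, starting afresh after each failure. Since $s_x\ge\omega(x)$, a single step takes $Y$ from any state to at least $z_0$ with probability at least $ce^{-\delta/\lambda}$.

Suppose $Y$ has reached $z_k<h$. Put $b=\delta z_k$ and $u_k=(1-\delta)\lambda z_k$. Start a random walk at $z_k$ with steps $\underline s-A$, where $\underline s=\omega/\beta$ if $\pi\le u_k/\lambda$ and $\underline s=\omega$ otherwise. Until it leaves the interval $(z_k-b,z_k+b)$, and at the step when it leaves, this walk is at most $Y$. The stage succeeds if the walk leaves upwards.

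With $\theta=\vartheta(u_k)$, equation (10) shows that the exponential of $\theta$ times the walk is a martingale. The upward overshoot is a mixture of exponentials of rates $1$ and $\beta$. The success probability $p_k$ therefore obeys
$$1\le p_k\,e^{\theta b}\frac{\beta}{\beta-\theta}+(1-p_k)e^{-\theta b},$$
so that
$$p_k\ge e^{-\theta b}\,\frac{1-e^{-\theta b}}{\theta/(\beta-\theta)+1-e^{-2\theta b}}\ge c\,e^{-\theta b}. \tag{13}$$
The last step uses $\theta\le\vartheta(u_0)<\beta$, and $\theta\le2(1-e^{-\theta b})$ for $b\ge1$.

There are $O(\ln h)$ stages. Since $\vartheta$ is decreasing,
$$\sum_{k:\,z_k<h}\delta z_k\,\vartheta(u_k)\le\frac{1+\delta}{1-\delta}\,\frac{V(\lambda h)}{\lambda}.$$
Each stage has mean duration at most $Ch^2$. Indeed, a sum of $j$ of the $A_i$ has density at most $C/\sqrt j$, so each block of $Ch^2$ steps ends the stage with probability at least $1/2$.

The attempts are independent and identically distributed. Thus $\langle\iota_h\rangle$ is at most the mean duration of an attempt divided by its probability of success. Letting $\delta\to0$ after $\lambda\to0$ proves (12).

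Now take $h=2L/\beta$ and write $\iota=\iota_h$. If none of the leader's first $\iota+N$ hops is blocked, then
$$T(\iota,0)+h\le T(\iota,1)\le T(\iota,M-1)\le T(\iota+N,0)\le T(\iota,0)+\sum_{j=\iota+1}^{\iota+N}A_j .$$
The last sum is less than $h$ with probability tending to one. With that probability, one of these hops is blocked and $\tau_0\le\sum_{j\le\iota+N}A_j$. Wald's identity, Markov's inequality and (12) now give, for every $\epsilon>0$,
$$\mathrm P\{\tau_g\le\tau_0\le e^{(B+\epsilon)/\lambda}\}\to1. \tag{14}$$

We can also settle the case $\rho>\rho_c$. By Rost's theorem [13], the largest sum of unit exponentials along an up-right path in a $j\times k$ rectangle of fixed limiting shape is $(\sqrt j+\sqrt k)^2+o(j+k)$ in probability. Take $j=\lfloor M\beta^2/(1-\beta)^2\rfloor$. Since $S\ge\omega$, we have $T(j,M-1)\ge M/(1-\beta)^2-o(L)$.

If none of the leader's first $j+N$ hops is blocked, then also
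$$T(j,M-1)\le T(j+N,0)\le(j+N)/\beta+o(L).$$
Together these require $M/(1-\beta)\le N/\beta+o(L)$, which fails for $\rho>\rho_c$. Hence $\tau_0\le CL$ with probability tending to one.

## III. Many-Particle Problem

From now on $\rho<\rho_c$. We compare the BRM with ordinary exclusion processes, driven by the same variables $\omega$, whose velocities are slightly above $\beta$. Comparison with stationary systems is a standard tool in last-passage percolation [14,15]. Here we must also control the delays caused by passengers, which depend on the process itself.

### A. Reference Systems

For $0<v<1$ define $\hat T_v$ by
$$\hat T_v(i,n)=\max\{\hat T_v(i-1,n),\hat T_v(i,n-1)\}+\omega(i,n),\qquad i,n\ge1. \tag{15}$$
We set $\hat T_v(0,0)=0$. The boundary increments are $\omega(i,0)/v$ along row $0$ and $\omega(0,n)/(1-v)$ along column $0$, where the $\omega(0,n)$ are further independent unit exponentials. We use two properties of this recursion.

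- **Burke property** (Section 4 of [15]). Suppose the horizontal and vertical boundary increments are independent exponentials of rates $v$ and $1-v$, independent of the interior $\omega$. Then the increments along any one row are independent exponentials of rate $v$, and those along any one column are independent exponentials of rate $1-v$.
- **Monotonicity.** Lowering the horizontal boundary increments, or raising the vertical ones, lowers all horizontal increments. This follows by induction, since (15) maps an incoming pair of horizontal and vertical increments $(a,b)$ to $(\omega+(a-b)^+,\ \omega+(b-a)^+)$.

In particular, the horizontal increments of $\hat T_v$ are nonincreasing in $v$.

We write $x\le x'$ for the componentwise order. If $x'-x=(j,k)$, we put
$$|x'-x|=j+k,\qquad \mu_v(x'-x)=\frac jv+\frac k{1-v}.$$
The second quantity is the mean of $\hat T_v(x')-\hat T_v(x)$. Finally, let $\Delta_v=T-\hat T_v$.

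### B. Critical Paths and Anchors

The *critical path* of a hop is traced backwards. From $(i,n)$ it goes to $(i-1,n)$ if $W(i,n)>0$ and to $(i,n-1)$ otherwise, and it stops on reaching row $0$. Read forwards, it is an up-right path along which $T$ increases by $S$ at each hop.

We call its part in a row $n\ge1$ a *run*. Its last hop in each row, including row $0$, is a *corner*.

A corner $x=(j,n)$ is *$v$-anchored up to column $i^*$* if
$$\Delta_v(i,n)\ge\Delta_v(x)\qquad\text{for }j\le i\le i^*. \tag{16}$$
From such a corner onwards, bus $n$ is no faster than its counterpart in the reference system. Anchors have two properties.

**(P1)** A $v$-anchored corner is $v'$-anchored for every $v'\ge v$. This follows from monotonicity.

**(P2)** Suppose $x$ is $v$-anchored, and a later corner $x'$ minimises $\Delta_v$ among the corners from $x$ to $x'$. Then $x'$ is $v$-anchored, up to the same column.

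To prove (P2), note that $S\ge\omega$ implies
$$\Delta_v(i,n)\ge\min\{\Delta_v(i-1,n),\Delta_v(i,n-1)\}.$$
If a hop lies to the right of the corner in its row, both of its predecessors lie at or to the right of the corners in their rows. Induction on rows and columns then gives $\Delta_v\ge\Delta_v(x')$ at all such hops, from the row of $x$ to the row of $x'$.

Fix $y>0$ and put $K=y/\lambda$. We write $x\to x'$ if $x$ is a corner of the critical path of $x'$, and every hop of that path in the rows above $x$ has $W\le K$.

**Delay estimates.** *Fix $\delta,\nu\in(0,1/2)$. There are $\eta_0,c,C>0$ such that the following hold for all small $\lambda$, all $v\in[\beta,\beta+\eta_0]$ and all $x\le x'$, with $D=|x'-x|$. First, for $z>0$,*
$$\mathrm P\{x\to x',\ \Delta_v(x')-\Delta_v(x)\ge z\}\le\exp(C\lambda^\nu D-cz). \tag{17}$$
*Second, let $F_v(x,x')$ be the event that some hop $x''$ in the row above $x'$ satisfies $x\to x'\to x''$ and $H(x'')\ge K$, with $x$ being $v$-anchored up to the column of $x''$. Then*
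$$\mathrm P\{F_v(x,x')\}\le C\exp\left[C\lambda^{\delta/2}D-(1-\delta)^2V(y)/\lambda\right]. \tag{18}$$

These estimates are proved in the Appendix. The second has the exponent we want, provided that $D$ is not much larger than $1/\lambda$. We use the first to find an anchor that close.

### C. Choice of Scales

Fix $0\le g<1-\rho/\rho_c$ and $0<\epsilon<V(y)$. Choose $\delta$ with $(1-\delta)^2V(y)>V(y)-\epsilon/2$, and choose $\nu\in(2\kappa,1/2)$. Take $0<\eta\le\eta_0$ so small that $v_*=\beta+\eta<1$ and
$$\frac{1-\rho-g}{v_*}>\frac{\rho}{1-v_*}. \tag{19}$$
This is possible because (19) at $\eta=0$ is the condition on $g$. Set $v_0=\beta+\eta/2$ and
$$I=\lceil e^{(V(y)-\epsilon)/\lambda}\rceil,\qquad D_*=\lambda^{-1-\delta/4},\qquad \Lambda=\min\{\lambda^{-1-\delta/8},\sqrt{L/\lambda}\}.$$
Then $\lambda\Lambda\to\infty$, $\Lambda/L\to0$ and $\Lambda/D_*\to0$. With $C_0$ a large constant, put
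$$\mathcal E(D)=C_0\left(\lambda^\nu D+\sqrt{\Lambda D}+\Lambda\right).$$
Note that $\mathcal E(D)/D\to0$ uniformly for $D\ge\min(L,D_*)$.

We work in the box $1\le i\le I$, $0\le n<M$. Let $\mathcal V\subset[\beta,v_*]$ be a deterministic set of at most $1/\lambda$ velocities. It contains $v_0$ and $v_*$, and its other elements are specified in Section III E. Let $\mathcal G$ be the event that, for all $x\le x'$ in the box and all $v\in\mathcal V$,
$$\left|\hat T_v(x')-\hat T_v(x)-\mu_v(x'-x)\right|\le\mathcal E(|x'-x|), \tag{20}$$
$$\Delta_v(x')-\Delta_v(x)\le\mathcal E(|x'-x|)\quad\text{whenever }x\to x'. \tag{21}$$

For (20), split the difference into a sum along a row and a sum along a column, and apply the Burke property and Bernstein's inequality to each. For (21), use (17). If $C_0$ is large, each condition fails with probability at most $4e^{-\Lambda}$. There are at most $e^{C/\lambda}$ conditions, so $\mathrm P(\mathcal G)\to1$.

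Call a follower's hop *bad* if $H\ge K$, and a leader's hop *bad* if $W<\Lambda$. Order the hops by column, and within a column by row. We shall show that the box is unlikely to contain a first bad hop.

Since $\lambda\Lambda\to\infty$, equation (8) shows that a leader's hop which is not bad satisfies
$$T(i,0)-T(i-1,0)\ge\omega(i,0)/v_0. \tag{22}$$
For a follower we have $W(1,n)=0$ and $W(i,n)\le H(i-1,n)$. Hence $W\le K$ for all followers' hops up to and including the first bad hop.

### D. The Leading Bus

Assume $\mathcal G$, and put $N'=\lceil N-gL\rceil-1$. Suppose that $i+N'\le I$ and that there is no bad hop in the columns up to $i+N'$. Let the critical path of $(i,M-1)$ start at $(i-j,0)$. Equations (20)–(22) give
$$\begin{aligned}T(i,M-1)-T(i-j,0)&\le \frac j{v_*}+\frac M{1-v_*}+2\mathcal E(j+L),\\ T(i+N',0)-T(i-j,0)&\ge\frac{j+N'}{v_0}-\mathcal E(j+L).\end{aligned}$$
By (19) and $v_0<v_*$, the main terms differ by at least $c(j+L)$, while the errors are $o(j+L)$. Thus
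$$T(i+N',0)-T(i,M-1)\ge cL. \tag{23}$$

It follows that the first bad hop in the box cannot belong to the leader. If it were $(i',0)$, then $i'>N$, since earlier hops have $W=\infty$. Applying (23) with $i=i'-N$, and using $N'\le N-1$, would then give $W(i',0)\ge cL>\Lambda$, a contradiction.

### E. Locating an Anchor

Assume $\mathcal G$, and suppose that the first bad hop in the box is a follower's hop $x''$. Let $x'$ be the corner of its critical path in the row below it. All corners in this subsection belong to the critical path of $x'$, and all anchors are up to the column of $x''$.

We construct anchors successively closer to $x'$, raising the reference velocity slightly at each step. Controlling a path on successive scales by means of curvature is an idea due to Newman [16].

By (22), the corner in row $0$ is $v_0$-anchored. Let $x_0$ minimise $\Delta_{v_0}$ among all the corners. By (P2) it too is $v_0$-anchored. Write $D=|x'-x_0|$. Minimality and (20) give the first of the inequalities
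$$\mu_{v_0}(x'-x_0)-\mathcal E(D)\le T(x')-T(x_0)\le\mu_{v_*}(x'-x_0)+2\mathcal E(D),$$
and (20) and (21) give the second. The horizontal part of $x'-x_0$ is therefore at most $C[M+\mathcal E(D)]$, and its vertical part is less than $M$. Consequently
$$D\le D_0\equiv C_1M+D_*$$
for a constant $C_1$.

Now define the deterministic sequences
$$D_j=2^{-j}D_0,\qquad d_j=\sqrt{7\mathcal E(D_j)/D_j},\qquad v_{j+1}=v_j+2d_j,$$
and stop at the first $J$ with $D_J\le D_*$. By (1), $J\le C\lambda^{-\kappa}$. Hence
$$\sum_{j<J}d_j\le C\left[\lambda^{\nu/2-\kappa}+(\Lambda/D_*)^{1/4}\right]\to0, \tag{24}$$
and $v_J\le v_*$ for small $\lambda$. We take $\mathcal V$ to consist of $v_*$, the $v_j$ with $j\le J$, and the $v_j+d_j$ with $j<J$.

Given $x_j$, let $x_{j+1}$ minimise $\Delta_{v_{j+1}}$ among the corners from $x_j$ to $x'$. By (P1) and (P2), it is $v_{j+1}$-anchored. We claim that $|x'-x_j|\le D_j$ for every $j\le J$.

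Suppose that this holds for some $j<J$. Abbreviate $v=v_j$, $d=d_j$ and $\mathcal E=\mathcal E(D_j)$. Then
$$\begin{aligned}\Delta_{v+2d}(x')-\Delta_{v+2d}(x_{j+1})&\ge0,\\ \Delta_v(x')-\Delta_v(x_{j+1})&\ge-\mathcal E,\\ \Delta_{v+d}(x')-\Delta_{v+d}(x_{j+1})&\le\mathcal E.\end{aligned}$$
The first line is the minimality of $x_{j+1}$. The second follows from $\Delta_v(x')\ge\Delta_v(x_j)$ and from (21) applied to $x_j\to x_{j+1}$. The third is (21) applied to $x_{j+1}\to x'$.

Add the first two lines and subtract twice the third. The BRM times $T$ cancel, and (20) leaves
$$\mu_v+\mu_{v+2d}-2\mu_{v+d}\le7\mathcal E,$$
where each $\mu$ is evaluated at $x'-x_{j+1}$. Both $1/v$ and $1/(1-v)$ have second derivative at least $2$, so the left side is at least $2d^2|x'-x_{j+1}|$. Therefore $|x'-x_{j+1}|\le D_j/2$, which proves the claim.

The corner $x_J$ is thus within distance $D_*$ of $x'$, and by (P1) it is $v_*$-anchored. In other words, the event $F_{v_*}(x_J,x')$ occurs.

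### F. Completion of the Proof

The box contains at most $IM(D_*+1)^2$ pairs $x\le x'$ with $|x'-x|\le D_*$. By (18) and the last two subsections, the probability that it contains a bad hop is at most
$$\mathrm P(\mathcal G^c)+C\,IM(D_*+1)^2\exp\left[C\lambda^{-1+\delta/4}-(1-\delta)^2V(y)/\lambda\right]. \tag{25}$$
This tends to zero, by the choice of $I$ and $\delta$.

Suppose that $\mathcal G$ holds and the box contains no bad hop. Then $\sigma_y>T(I,0)$. Also, by (23), whenever the leader makes a hop $i\le I$, the last bus has made at least $i-N'$ hops. The leader's gap is then at least $N-N'>gL$, so $\tau_g>T(I,0)$.

Since $T(I,0)\ge\sum_{i\le I}\omega(i,0)$, we conclude that
$$\mathrm P\left\{\min(\sigma_y,\tau_g)\ge\tfrac12e^{(V(y)-\epsilon)/\lambda}\right\}\to1. \tag{26}$$
As $y$ may be taken arbitrarily large, (26) and (14) prove (4).

It remains to bound $\sigma_y$ from above. Choose $y'>y$ and $\epsilon$ with $V(y)+2\epsilon<V(y')$, and put $\iota=\iota_{y/\lambda}$. By (12) and (25), with probability tending to one, $\iota$ is a column of the box constructed for $y'$ and that box has no bad hop.

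On this event the leader's hops in the box are not blocked, and so $y/\lambda\le Y_\iota\le H(\iota,1)<y'/\lambda$. Hence
$$\sigma_y\le T(\iota,1)\le\sum_{j\le\iota}A_j+y'/\lambda .$$
By (12), the right side has mean at most $\exp\{[V(y)+o(1)]/\lambda\}$. Markov's inequality and (26) now give (5), and the theorem is proved.

## IV. Comparison with the Mean-Field Model

In the mean-field model of [5], a bus in a jam hops into a gap of size $j\ge1$ at rate $\beta+(1-\beta)e^{-\lambda j/\beta}$. Behind a leader of rate $\beta$, the gap is then a birth and death chain. The product of the ratios of its rates gives a barrier $B_{\rm MF}/\lambda$, where
$$B_{\rm MF}=\beta\int_0^{(1-\beta)/\beta}\frac{\ln(1+r)}{r}\,dr. \tag{27}$$

For every $0<\beta<1$,
$$\beta(1-\beta)<B<B_{\rm MF}. \tag{28}$$
To see this, expand $B=m-m^2/2-m^3/3-\cdots$. Since $m\le1/2$, this gives $m(1-m)<B<m-m^2/2$. Next, two applications of $\ln(1+r)\ge2r/(2+r)$ give
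$$B_{\rm MF}\ge2\beta\ln\frac{1+\beta}{2\beta}\ge\frac{4\beta(1-\beta)}{1+3\beta}\ge m-\frac{m^2}2 .$$
The last inequality reduces to $6-13\beta+3\beta^2\ge0$ for $\beta\le1/2$, and to $1+3\beta\ge2$ for $\beta\ge1/2$.

As $\beta\to0$ we have $B\sim\beta$, whereas $B_{\rm MF}\sim\tfrac12\beta\ln^2\beta$. This quantifies the failure of the mean-field rates at small $\beta$ that was noticed in [5]. At the two values of $\beta$ used there to illustrate jam splitting, the formulae give the following.

| $\beta$ | $\beta(1-\beta)$ | $B$ | $B_{\rm MF}$ |
|---|---|---|---|
| 0.5 | 0.250 | 0.307 | 0.411 |
| 0.1 | 0.090 | 0.095 | 0.395 |

At $\lambda=0.02$, the simulations of [5] show jams splitting for $\beta=0.1$ but not for $\beta=0.5$. The corresponding values of $B/\lambda$ are about $4.7$ and $15.3$, while $B_{\rm MF}/\lambda$ is close to $20$ in both cases. The exact exponent is consistent with the observed contrast, although our theorem does not control prefactors.

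## V. Discussion

We have shown that a jam in the BRM lives for a time $\exp[(B+o(1))/\lambda]$ below the density $1-\beta$, and for at most a time of order $L$ above it. The exponent is the one obtained from an exact treatment of the two leading buses. The many-particle part of the proof shows that no cooperative fluctuation does better, even when the jam contains far more than $1/\lambda$ buses.

The result gives a precise meaning to the symmetry breaking described in [5]. In a steady state that treats all buses alike, the mean gap is $N/M$. For $\rho>0$, a given bus then has a macroscopic gap with probability $O(1/L)$. Yet a bus that starts at the head of the jam keeps such a gap for the whole time given by (4).

The restriction $\ln L\le\lambda^{-\kappa}$ arises in (24), where each halving of the distance to the anchor uses up a small increase in velocity. Our theorem does not determine the steady state, and it does not cover $L\to\infty$ at fixed $\lambda$.

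For that limit we offer only a conjecture. A cluster of $\xi$ buses should produce a gap of size $\xi$ at a rate of order $e^{-B/\lambda}$, and should merge diffusively with a neighbour at a rate of order $\xi^{-2}$. Balancing these rates suggests that the typical large gap studied in [5] obeys $\lambda\ln\xi\to B/2$.

## Appendix: Proof of the Delay Estimates

We prove (17) and (18) together, calling them cases (a) and (b). Define an array $U$, and a truncation $\bar z$ of a real number $z$, by

- in case (a), $U=\hat T_v+\Delta_v(x)$ and $\bar z=K$;
- in case (b), $U=T$ and $\bar z=\min(z^+,K)$.

In case (b), inequalities involving $U$ are required only up to the column of $x''$. In both cases, for $i,n\ge1$,
$$U(i,n)\ge\max\{U(i-1,n),U(i,n-1)\}+\omega(i,n). \tag{A1}$$

Call a follower's hop *slow* if $S>\omega$, and call a run *marked* if it contains a slow hop. Fix a deterministic list of $k\ge0$ runs lying after $x$ and no later than $x'$, in increasing rows and in an order compatible with an up-right path. We bound the probability of the event in question when these are exactly the marked runs, and then sum over lists.

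### 1. Comparison along the path

We say that a corner $(j,n)$ has *delay $Z$ relative to a sequence $(A_l)_{l>j}$* if
$$U(i,n)\ge T(j,n)-Z+\sum_{l=j+1}^iA_l\qquad\text{for }i\ge j. \tag{A2}$$
The corner $x$ has delay $0$ relative to the increments of $\hat T_v$ along its row. In case (a) this is an identity, and in case (b) it is the anchoring condition. We carry (A2) along the path by two operations.

*A stretch without slow hops.* Suppose that (A2) holds at $(j,n)$, and that the path continues to a corner $(j',n')$ without a slow hop. Let $G$ solve (15) in the quadrant based at $(j,n)$, with $G(j,n)=0$, horizontal boundary increments $A_l$ and vertical boundary increments $\omega(j,\cdot)$.

By (A1) and (A2), $U\ge T(j,n)-Z+G$ in this quadrant. Since the stretch has no slow hop, $T(j',n')\le T(j,n)+G(j',n')$.

Now enlarge the vertical boundary increments to $\omega(j,\cdot)/(1-v)$, and let $A'_l$ be the increments of the resulting array along row $n'$. By monotonicity they are at most those of $G$. Hence $(j',n')$ has the same delay $Z$ relative to $A'$.

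*A run.* Suppose that (A2) holds at the corner $(a,n-1)$, and that the next run consists of the hops $(i,n)$ with $a\le i\le b$. Define
$$Z_a=Z,\qquad Z_{i+1}=Z_i+s_{(i,n)}(\bar Z_i)-A_{i+1},\qquad Z'=Z_b+s_{(b,n)}(\bar Z_b). \tag{A3}$$
We claim that, for $a\le i\le b$,
$$T(i,n)-S(i,n)\le T(a,n-1)-Z+Z_i+\sum_{l=a+1}^iA_l. \tag{A4}$$
For $i=a$ this is an equality. Suppose that it holds for some $i$. In case (b), combining it with (A2) gives $W(i,n)\le Z_i$. In both cases $W(i,n)\le K$. Thus $W(i,n)\le\bar Z_i$, and so $S(i,n)\le s_{(i,n)}(\bar Z_i)$. Within a run, hop $i+1$ becomes possible at time $T(i,n)$, so (A4) follows for $i+1$.

At the end of the run, (A2) and (A4) give
$$U(i,n-1)\ge T(b,n)-Z'+\sum_{l=b+1}^iA_l\qquad\text{for }i\ge b. \tag{A5}$$
In case (b) this implies $H(b,n)\le Z'$.

To transfer (A5) to row $n$, solve (15) in that row with $G(b,n)=0$ and $G(i,n-1)=\sum_{l=b+1}^iA_l$. By (A1), $U(i,n)\ge T(b,n)-Z'+G(i,n)$ for $i\ge b$.

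Replace the zero vertical boundary increment by a new independent exponential of rate $1-v$, and call the resulting increments along row $n$ $A'_l$. By monotonicity, $(b,n)$ has delay $Z'$ relative to $A'$.

Alternating these operations along the list, we reach $x'$ with some delay $Z$. In case (a), equation (A2) then gives $\Delta_v(x')-\Delta_v(x)\le Z$. In case (b) we apply (A3) once more, to the run ending at $x''$, whether or not it is marked. The resulting delay is at least $H(x'')$.

### 2. Independence

For a fixed list, the sequences $A$ and the delays $Z$ can be constructed whether or not the critical path actually follows that list. At each corner $(j,n)$ of the construction, the following three families are mutually independent:

- the sequence $(A_l)_{l>j}$, which consists of independent exponentials of rate $v$;
- the variables $\omega$ and $\pi$ in the rows above $n$;
- all variables that have so far entered (A3).

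At $x$ this follows from the Burke property. The first operation preserves it, again by the Burke property, because $A'$ depends only on $A$ and on the rows crossed.

In the second operation, (A3) uses $A_l$ for $a<l\le b$ and the variables of row $n$ in columns $a,\dots,b$. The new sequence uses only $A_l$ and $\omega(l,n)$ for $l>b$, together with the new exponential. These two sets of variables are disjoint, so the property is preserved here too.

Thus every step of (A3) uses fresh independent variables.

### 3. The weight of a run

Define the increasing concave function
$$\Psi(z)=(1-\delta)\int_0^z\vartheta(\lambda\bar r)\,dr .$$
Given $Z_i=z$, put $\theta=\Psi'(z)=(1-\delta)\vartheta(\lambda\bar z)$, so that $\theta\le(1-\delta)\beta$. Concavity and (9) give
$$\left\langle e^{\Psi(Z_{i+1})-\Psi(Z_i)}\,\middle|\,Z_i=z\right\rangle\le(1+\lambda/\delta)\,\chi(\theta,\lambda\bar z)\,\frac v{v+\theta}\le e^{-c}. \tag{A6}$$
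For the last inequality, set $u=\lambda\bar z$. By (10), the quantity $\chi(\theta,u)\beta/(\beta+\theta)$ is less than one for every $u\in[0,y]$, and it is continuous in $u$. So (A6) holds uniformly once $\lambda$ and $v-\beta$ are small. This fixes $\eta_0$.

The final step of (A3) contributes at most $\beta/(\beta-\theta)\le1/\delta$. For a run of $\ell$ hops, therefore,
$$\left\langle e^{\Psi(Z')-\Psi(Z)}\,\middle|\,\text{past}\right\rangle\le Ce^{-c\ell}. \tag{A7}$$

A marked run carries a further small factor. At its first slow hop $(i,n)$, equation (7) gives $\pi(i,n)<W(i,n)+\omega(i,n)$. Moreover, $W(i,n)$ is at most the time elapsed since the run began, and the earlier hops of the run have $S=\omega$. Hence the event
$$E=\Big\{\pi(i,n)<\sum_{l=a}^i\omega(l,n)\ \text{ for some }a\le i\le b\Big\}$$
occurs. This event is independent of the past and has probability at most $\lambda\ell^2$.

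For any fixed $q>1$, Hölder's inequality and (A7) give
$$\left\langle e^{[\Psi(Z')-\Psi(Z)]/q}\,\mathbf 1_E\,\middle|\,\text{past}\right\rangle\le Ce^{-c\ell}(\lambda\ell^2)^{1-1/q}. \tag{A8}$$
The sum of the right side over $\ell$ is at most $\zeta\equiv C\lambda^{1-1/q}$.

### 4. Summing over lists

We count lists as in the first-moment bound for increasing chains [17]. Write $x'-x=(j,h)$, so that $D=j+h$ and $k\le h$. There are $\binom hk$ choices for the rows of $k$ marked runs, and at most $\binom{j+k}k$ choices for their starting columns. Each of these numbers is at most $D^k/k!$.

Applying (A8) successively and summing over the lengths of the runs, we obtain
$$\sum_{\rm lists}\Big\langle e^{\Psi(Z)/q}\prod_{\rm marked\ runs}\mathbf 1_E\Big\rangle\le\sum_{k\ge0}\frac{(D^2\zeta)^k}{(k!)^2}\le e^{2D\sqrt\zeta}, \tag{A9}$$
where $Z$ is the delay at $x'$.

In case (a), take $q=1/(1-2\nu)$. Then $\sqrt\zeta\le C\lambda^\nu$, and $\Psi(z)=(1-\delta)\vartheta(y)z$. Markov's inequality applied to (A9) gives (17).

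In case (b), take $q=1/(1-\delta)$. Then $\sqrt\zeta\le C\lambda^{\delta/2}$. The additional run ending at $x''$ has a fixed starting point. By (A7) and Jensen's inequality, summing over its length multiplies (A9) by at most a constant. On the event $F_v(x,x')$ the final delay is at least $K$, and
$$\Psi(K)/q=(1-\delta)^2V(y)/\lambda .$$
Markov's inequality now gives (18).
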